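\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[left=3.5cm,right=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tw}[1]{\langle #1\rangle}

\title[Jets-separation thresholds via the difference map]
{Jets-separation thresholds on abelian varieties via the difference map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Alvarado's theorems relating vanishing thresholds on a
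polarized abelian variety to Seshadri constants and to higher Gauss-Wahl maps.
Generic vanishing theory and the Fourier-Mukai transform are replaced by the
K\"unneth formula on $A\times A$, and multiplier ideals are not needed. As a
byproduct, the limit formula for the Seshadri constant holds for subschemes of
any dimension, and the effective bounds hold in any characteristic.
\end{abstract}

\maketitle

\section{Introduction}

In this article we give elementary proofs of the main results of Alvarado's
paper \cite{Alv}. They concern a family of invariants extending the
basepoint-freeness threshold of Jiang and Pareschi \cite{JP}, whose relevance
for syzygies and local positivity appears in the work of Caucci \cite{Cau} and
Ito \cite{Ito}. Alvarado showed that these invariants compute Seshadri constants
in the limit, and that they control the surjectivity of higher Gauss-Wahl maps.

To state the results, let $A$ be an abelian variety of dimension $g\geq1$ over
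an algebraically closed field $k$, and let $L$ be an ample line bundle of class
$\ell\in\NS(A)$. A coherent sheaf $\F$ is IT(0) if $H^i(\F\otimes P)=0$ for all
$i>0$ and all $P\in\Pic^0(A)$. This condition also makes sense for the
$\Q$-twists $\F\tw{t\ell}$ (see Section 2), and the \emph{vanishing threshold}
of $\F$ is
$$\nu_\ell(\F)=\inf\{t\in\Q_{\geq0}:\F\tw{t\ell}\text{ is IT(0)}\}.$$
For a closed subscheme $Z$ and an integer $p\geq0$ we put
$$\beta_p(Z,\ell)=\nu_\ell(I_Z^{p+1}),\qquad
\beta_p(\ell)=\nu_\ell(I_0^{p+1}).$$
The first number is also written $\beta(Z^{(p)},\ell)$ in \cite{Alv}; the second
is the \emph{$p$-jets separation threshold}. If $\sigma:X\to A$ is the blow-up
along $I_Z$, with exceptional divisor $E$, the Seshadri constant of $I_Z$ is
$$\varepsilon(I_Z,L)=\sup\{t\in\Q:\sigma^*L-tE\text{ is nef}\},$$
and $\varepsilon(\ell)=\varepsilon(I_0,L)$. We leave aside the trivial cases
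$Z=\emptyset$ and $Z=A$, where the thresholds are zero and the Seshadri constant
is infinite.

\begin{theorem}\label{A}
Let $Z\subset A$ be a closed subscheme.
\begin{enumerate}
\item We have
$$\varepsilon(I_Z,L)=\lim_{p\to\infty}\frac{p+1}{\beta_p(Z,\ell)}
=\sup_{p}\frac{p+1}{\beta_p(Z,\ell)}.$$
\item If $\dim Z\leq1$ and $0\leq p<r$, then
$$0\leq\beta_r(Z,\ell)\leq\beta_{r-p-1}(Z,\ell)+\beta_p(Z,\ell).$$
\item For every $p\geq0$,
$$\frac{p+1}{\varepsilon(\ell)}\leq\beta_p(\ell)\leq
\frac{g+p}{\varepsilon(\ell)}.$$
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.1]{Alv} and is slightly stronger. There, (1) is
obtained for $\dim Z\leq1$, while for arbitrary $Z$ the Seshadri constant is
placed between the upper limit and the supremum. Moreover, (3) is proved there
in characteristic zero, the remaining case being \cite[Question 7.3]{Alv}.

The second group of results involves the diagonal $\Delta\subset A\times A$.
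The $p$-th Gauss-Wahl map of two line bundles $L,M$ is the natural map
$$\gamma^p_{L,M}:H^0\big(I_\Delta^{p}\otimes(M\boxtimes L)\big)\longrightarrow
H^0\big(I_\Delta^{p}/I_\Delta^{p+1}\otimes(M\boxtimes L)\big),$$
whose target is $H^0(\operatorname{Sym}^p\Omega_A\otimes L\otimes M)$. The
associated threshold is
$$\mu_p(\ell)=\nu_\ell\big(R_L^{(p)}\big),\qquad\text{where}\quad
R_L^{(p)}=\pr_{1*}\big(I_\Delta^{p+1}\otimes\pr_2^*L\big).$$

\begin{theorem}[{\cite[Theorem 1.2]{Alv}}]\label{B}
If $L$ separates $p$-jets at every point of $A$, then $\beta_p(\ell)<1$ and
$$\mu_p(\ell)=\frac{\beta_p(\ell)}{1-\beta_p(\ell)}.$$
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4 and Corollary 6.4]{Alv}}]\label{C}
Let $L,M$ be line bundles of class $\ell$ and let $c,d$ be positive integers.
The map $\gamma^p_{cL,dM}$ is surjective if $\beta_p(\ell)<cd/(c+d)$, and in
particular if $(g+p)/\varepsilon(\ell)<cd/(c+d)$.
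\end{theorem}

The proofs in \cite{Alv} rest on the generic vanishing theory of $\Q$-twisted
complexes \cite{JP}. In addition, subadditivity uses the preservation of
vanishing of Pareschi and Popa \cite{PP} for derived tensor products, together
with a Tor spectral sequence. Theorem \ref{B} uses the Fourier-Mukai transform
of $I_0^{p+1}\otimes L$ and the transformation formula for cohomological rank
functions; the case $p=0$ in \cite{JP} and its extension to semihomogeneous
bundles in \cite{AP} also go through this transform. The upper bound in Theorem
\ref{A}(3) uses the singular divisors of \cite{LPP} and Nadel vanishing.

None of these tools is used here. Instead, we combine the K\"unneth formula with
the difference map $\delta:A\times A\to A$ in three ways. Pushing forward along
$\delta$ shows that IT(0) is preserved by effective twists. Cutting $A\times A$
down to a fibre of $\delta$ gives subadditivity. Finally, completing a square
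gives
$$\delta^*\F\tw{s\,\pr_1^*\ell+t\,\pr_2^*\ell}\text{ is IT(0)}
\iff\F\tw{\tfrac{st}{s+t}\ell}\text{ is IT(0)},$$
from which Theorems \ref{B} and \ref{C} can both be read off. The rest needs
only Castelnuovo-Mumford regularity and the vanishing theorems of Serre and, in
characteristic zero, of Kodaira.

Several ingredients come from earlier work. The isogeny that completes the
square is a weighted form of Mumford's $(x,y)\mapsto(x+y,x-y)$ \cite{MumEq},
classical in the study of multiplication maps (see \cite{Koi}). Lazarsfeld,
Pareschi and Popa \cite{LPP}, following Hwang and To, use $\delta$ to carry
positivity from a point to the diagonal. Our proof of Theorem \ref{A}(1), like
Alvarado's, follows Cutkosky, Ein and Lazarsfeld \cite{CEL}; the main change is
that an isogeny removes the error term, so that subadditivity is no longer
needed for the limit. The resulting lower bound is an instance of the nefness of
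GV sheaves \cite{PP}, and for the ideal of a point it is in \cite{Ito}. For
Theorem \ref{A}(3) we use Demailly's blow-up argument \cite{Dem} and, in
positive characteristic, the comparison of ordinary and Frobenius powers used by
Musta\c{t}\u{a} and Schwede \cite{MS} and by Murayama \cite{Mur}.

Section 2 establishes the two properties of IT(0) that we need. Parts (2) and
(1) of Theorem \ref{A} are proved in Sections 3 and 4, and Theorem \ref{B} in
Section 5. Section 6 contains the proofs of Theorem \ref{A}(3) and Theorem
\ref{C}, and Section 7 a question.

\section{Preliminaries}

All sheaves are coherent. We write $\lambda_b$ for multiplication by a positive
integer $b$, $\tau_z$ for translation by $z$, and $\delta(x,y)=x-y$. The maps
$(\pr_1,\delta)$ and $(\pr_2,\delta)$ are automorphisms of $A\times A$. Hence
the pullback of any sheaf by one of the three maps $\pr_1,\pr_2,\delta$ is flat
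over $A$ via each of the other two. Also, $\delta^*I_0^n=I_\Delta^n$. For
classes $\xi,\eta$ on $A$ we put $\xi\boxplus\eta=\pr_1^*\xi+\pr_2^*\eta$.

We use the following standard facts from \cite{Mum}. An ample line bundle on $A$
has nonzero sections and no higher cohomology, its cube is very ample, and every
line bundle in its class is a translate of it. The group $\NS(A)$ is
torsion-free, and the pullback $h^*\xi$ of a class is quadratic in the
homomorphism $h$; in particular $\lambda_b^*\xi=b^2\xi$. Isogenies are flat and
induce surjections on $\Pic^0$, and
$\Pic^0(A\times A)=\Pic^0(A)\times\Pic^0(A)$.

We also use Serre vanishing in the following form. If $\sigma:X\to A$ is a
morphism from a projective variety, $H$ is an ample line bundle on $X$ and $\G$
is a sheaf on $X$, then there is $u_0$ such that
\begin{equation}\label{serre}
H^i(\G\otimes H^{u}\otimes\sigma^*P)=0\quad
\text{for all }i>0,\ u\geq u_0,\ P\in\Pic^0(A).
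\end{equation}
This is the relative Serre theorem for $X\times\Pic^0(A)\to\Pic^0(A)$, combined
with base change.

\subsection{$\Q$-twisted sheaves}
The next statement is known (see \cite[Section 4]{CauK}). We include a proof
that covers inseparable isogenies.

\begin{lemma}\label{isogeny}
Let $f:B\to A$ be an isogeny. A sheaf $\F$ on $A$ is IT(0) if and only if
$f^*\F$ is IT(0).
\end{lemma}

\begin{proof}
The vector bundle $V=f_*\OO_B$ has a filtration with quotients in $\Pic^0(A)$.
Indeed, it is associated with the regular representation of the finite
commutative group scheme $\ker f$. This representation is an iterated extension
of characters, and characters give torsion line bundles. By the projection
formula, $f^*\F$ is IT(0) if and only if $\F\otimes V$ is, and the filtration
shows that this holds when $\F$ is IT(0).

If $\F$ is not IT(0), take the largest $i>0$ such that $H^i(\F\otimes P)\neq0$
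for some $P\in\Pic^0(A)$. Let $0\to V'\to V\to Q\to0$ be the last step of the
filtration. By maximality $H^{i+1}(\F\otimes V'\otimes P\otimes Q^{-1})=0$, so
$H^i(\F\otimes V\otimes P\otimes Q^{-1})$ surjects onto $H^i(\F\otimes P)$ and
is nonzero.
\end{proof}

\begin{definition}[\cite{JP}]
Let $\xi\in\NS(A)_\Q$ and choose $b$ with $b^2\xi\in\NS(A)$. We say that
$\F\tw{\xi}$ is IT(0) if $\lambda_b^*\F\otimes M$ is IT(0) for a line bundle $M$
of class $b^2\xi$.
\end{definition}

By Lemma \ref{isogeny} this does not depend on $b$. Since isogenies commute with
$\lambda_b$, the lemma also gives, for every isogeny $f$,
\begin{equation}\label{invariance}
\F\tw{\xi}\text{ is IT(0)}\iff(f^*\F)\tw{f^*\xi}\text{ is IT(0)}.
\end{equation}

\subsection{Effective twists}
The following is a special case of preservation of vanishing \cite{PP}. Its
proof is a bare-hands form of the idea, due to Hacon \cite{Hac}, of testing a
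sheaf against the transform of a negative line bundle.

\begin{lemma}\label{effective}
Let $\F$ be an IT(0) sheaf on an abelian variety $A$ and let $N$ be a line
bundle with $H^0(N)\neq0$. Then $\F\otimes N$ is IT(0).
\end{lemma}

\begin{proof}
The sheaf $\G=(\F\otimes N)\boxtimes N^{-1}$ is flat over $A$ via $\delta$. Its
restriction to $\delta^{-1}(z)\simeq A$ is
$\F\otimes N\otimes\tau_{-z}^*N^{-1}$, which has no higher cohomology because
$N\otimes\tau_{-z}^*N^{-1}\in\Pic^0(A)$. Thus $R^j\delta_*\G=0$ for $j>0$. For
$i>0$ the K\"unneth formula gives
$$H^i(\F\otimes N)\otimes H^g(N^{-1})\subseteq H^{g+i}(A\times A,\G)
=H^{g+i}(A,\delta_*\G)=0.$$
By Serre duality $H^g(N^{-1})\neq0$, so $H^i(\F\otimes N)=0$. The same applies
to $\F\otimes P$ for every $P\in\Pic^0(A)$.
\end{proof}

Clearing denominators, we conclude that
\begin{equation}\label{monotone}
\F\tw{t\ell}\text{ is IT(0) for every rational }t>\nu_\ell(\F).
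\end{equation}

\section{Vanishing thresholds}

In this section we prove Theorem \ref{A}(2). It is the case $I=I_Z^{r-p}$,
$J=I_Z^{p+1}$ of the following statement.

\begin{theorem}\label{subadditive}
If $I,J$ are the ideals of closed subschemes $Y,Z\subset A$ of dimension at most
one, then $\nu_\ell(IJ)\leq\nu_\ell(I)+\nu_\ell(J)$.
\end{theorem}

\begin{proof}
Pullback by the finite flat map $\lambda_b$ preserves ideals, their products and
the dimensions of their zero schemes. So we may clear denominators, and it is
enough to prove the following: if $M,M'$ are line bundles such that $I\otimes M$
and $J\otimes M'$ are IT(0), then $IJ\otimes M\otimes M'$ is IT(0).

Take a very ample line bundle $N$. Cutting successively with $g$ general members
of $|N|$ we obtain smooth subschemes $A=W_0\supset W_1\supset\dots\supset W_g$.
After a translation, the finite set $W_g$ contains $0$. Put
$$\F_0=(I\otimes M)\boxtimes(J\otimes M'),\qquad
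\F_j=\F_0\otimes\delta^*(N^{j}\otimes\OO_{W_j}).$$
We show by induction that each $\F_j$ is IT(0) on $A\times A$. For $j=0$ this is
the K\"unneth formula. For $j>0$, the equation of $W_j$ in $W_{j-1}$ gives an
exact sequence
$$0\to\mathcal K_j\to\F_{j-1}\to\F_{j-1}\otimes\delta^*N\to\F_j\to0.$$
Outside $Y\times Z$ the sheaf $\F_0$ is locally isomorphic to $\pr_1^*I$ or to
$\pr_2^*J$, and is therefore flat via $\delta$. Hence $\mathcal K_j$ is
supported on $Y\times Z$, which has dimension at most two. The two middle terms
are IT(0), by induction and by Lemma \ref{effective} applied on $A\times A$.
Consequently
$$H^i(\F_j\otimes P)\simeq H^{i+2}(\mathcal K_j\otimes P)=0
\qquad\text{for }i>0,\ P\in\Pic^0(A\times A).$$

Now $\delta^{-1}(W_g)$ is a disjoint union of fibres of $\delta$, one of which
is $\Delta$. So $I\otimes J\otimes M\otimes M'$, viewed as a sheaf on
$\Delta\simeq A$, is a direct summand of $\F_g$, and thus it is IT(0) on $A$.
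The kernel of its surjection onto $IJ\otimes M\otimes M'$ is supported on $Y$,
so this kernel and its twists have no cohomology in degrees $\geq2$. Hence
$IJ\otimes M\otimes M'$ is IT(0).
\end{proof}

\section{Seshadri constants}

In this section we prove Theorem \ref{A}(1). Write $I=I_Z$ and
$\varepsilon=\varepsilon(I,L)$, and let $\sigma:X\to A$ and $E$ be as in the
introduction. As $-E$ is $\sigma$-ample, the class $\sigma^*L-tE$ is ample for
small $t>0$, and hence for all $0<t<\varepsilon$.

Let $\sigma_b:X_b\to A$ be the blow-up along $\lambda_b^*I$, with exceptional
divisor $E_b$. Blowing up commutes with flat base change, so $\lambda_b$ lifts
to a finite surjective map $X_b\to X$. If $m,n$ are positive integers and $M$
has class $m\ell$, then $\sigma_b^*M-nE_b$ is numerically the pullback of
$\frac{m}{b^2}\sigma^*L-nE$. Therefore
\begin{equation}\label{positivity}
\sigma_b^*M-nE_b\ \text{ is ample if }\ \frac m{b^2}>\frac n\varepsilon,
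\quad\text{and is nef only if }\ \frac m{b^2}\geq\frac n\varepsilon.
\end{equation}
Theorem \ref{A}(1) is a restatement of the following.

\begin{theorem}\label{limit}
We have $\nu_\ell(I^n)\geq n/\varepsilon$ for every $n\geq1$, and
$\nu_\ell(I^n)/n\to1/\varepsilon$ as $n\to\infty$.
\end{theorem}

\begin{proof}
Suppose that $I^n\tw{t\ell}$ is IT(0), with $t\geq0$, and take $b$ with
$tb^2\in\Z$. Put $\G=\lambda_b^*I^n\otimes L^{tb^2+3g}$. By Lemma
\ref{effective} we have $H^i(\G\otimes L^{-3i})=0$ for $1\leq i\leq g$. That is,
$\G$ is $0$-regular with respect to the very ample bundle $L^3$, so it is
globally generated by Mumford's theorem \cite[Theorem 1.8.5]{Laz}. The line
bundle $\sigma_b^*L^{tb^2+3g}(-nE_b)$ is a quotient of $\sigma_b^*\G$, so it is
nef. By \eqref{positivity} we get $t+3g/b^2\geq n/\varepsilon$. Letting
$b\to\infty$ proves the first assertion.

For the second, take positive integers $a,c$ with $a/c>1/\varepsilon$, so that
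$H=\sigma^*L^a(-cE)$ is ample. Write $n=uc+r$ with $0\leq r<c$. By Serre's
theorems for the Rees algebra, for $n\gg0$ we have $\sigma_*\OO_X(-nE)=I^n$ and
the higher direct images vanish \cite[Lemma 5.4.24]{Laz}. Applying \eqref{serre}
to the finitely many sheaves $\OO_X(-rE)$, we find that for $n\gg0$
$$H^i(A,I^n\otimes L^{ua}\otimes P)
=H^i(X,\OO_X(-rE)\otimes H^u\otimes\sigma^*P)=0$$
for all $i>0$ and $P\in\Pic^0(A)$. Thus $\nu_\ell(I^n)\leq ua\leq na/c$ for
$n\gg0$, and $a/c$ can be taken arbitrarily close to $1/\varepsilon$.
\end{proof}

\section{Gauss-Wahl maps}

In this section we prove Theorem \ref{B}. The key is the next lemma, which is
the geometric form of the identity
$$sx^2+ty^2=\frac{st}{s+t}(x-y)^2+\frac{1}{s+t}(sx+ty)^2.$$

\begin{lemma}\label{square}
Let $\F$ be a sheaf on $A$ and let $s,t\in\Q_{>0}$. Then
$(\delta^*\F)\tw{s\ell\boxplus t\ell}$ is IT(0) if and only if
$\F\tw{\frac{st}{s+t}\ell}$ is IT(0).
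\end{lemma}

\begin{proof}[Proof of the Lemma]
Choose positive integers $c,d$ with $sd=tc$ and consider
$$f:A\times A\to A\times A,\qquad f(u,v)=(v+du,\,v-cu).$$
Then $\delta\circ f=\lambda_{c+d}\circ\pr_1$, and $f$ has finite kernel, so it
is an isogeny. Put $\kappa=(\pr_1+\pr_2)^*\ell-(\ell\boxplus\ell)$. Since
pullback is quadratic, $(a\,\pr_1+\pr_2)^*\ell=(a^2\ell\boxplus\ell)+a\kappa$
for every $a\in\Z$. Hence
\begin{align*}
f^*(s\ell\boxplus t\ell)
&=\big((sd^2+tc^2)\ell\boxplus(s+t)\ell\big)+(sd-tc)\kappa\\
&=\lambda_{c+d}^*\xi\boxplus(s+t)\ell,
\qquad\text{where }\xi=\tfrac{st}{s+t}\ell.
\end{align*}
By \eqref{invariance}, the first condition of the lemma therefore says that
$$(\pr_1^*\lambda_{c+d}^*\F)\tw{\lambda_{c+d}^*\xi\boxplus(s+t)\ell}
\text{ is IT(0)}.$$
Once denominators are cleared, this is an exterior product whose second factor
is an ample line bundle. For ample $N$ and any sheaf $\G$ we have
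$H^i(\G\boxtimes N)=H^i(\G)\otimes H^0(N)$, with $H^0(N)\neq0$. So the condition
holds if and only if $(\lambda_{c+d}^*\F)\tw{\lambda_{c+d}^*\xi}$ is IT(0). By
\eqref{invariance} again, this means that $\F\tw{\xi}$ is IT(0).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Write $R=R_L^{(p)}$. The sheaf $I_\Delta^{p+1}\otimes\pr_2^*L$ is flat via
$\pr_1$, and its restriction to the fibre over $x$ is $I_x^{p+1}\otimes L$. This
has no higher cohomology, as $L$ is ample and separates $p$-jets at $x$. Hence
the higher direct images of $I_\Delta^{p+1}\otimes\pr_2^*L$ under $\pr_1$
vanish.

Let $t\in\Q_{>0}$, take $b$ with $tb^2\in\Z$, and put
$\G=(\lambda_b\times\mathrm{id})^*I_\Delta^{p+1}$. For every line bundle $M$ of
class $tb^2\ell$, flat base change and the projection formula give
$$H^i(A,\lambda_b^*R\otimes M)=H^i\big(A\times A,\G\otimes(M\boxtimes L)\big).$$
The translations by the points $(x,bx)$ preserve $\G$. Moreover, every line
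bundle of class $tb^2\ell\boxplus\ell$ is brought to the form $M\boxtimes L$ by
one of them, because all line bundles of class $\ell$ are translates of $L$.
Thus $R\tw{t\ell}$ is IT(0) if and only if $\G\tw{tb^2\ell\boxplus\ell}$ is. By
\eqref{invariance} for $\lambda_b\times\mathrm{id}$ and by Lemma \ref{square},
we obtain
$$R\tw{t\ell}\text{ is IT(0)}\iff
I_\Delta^{p+1}\tw{t\ell\boxplus\ell}\text{ is IT(0)}\iff
I_0^{p+1}\tw{\tfrac t{1+t}\ell}\text{ is IT(0)}.$$
The first condition holds for large $t$ by \eqref{serre}, so $\beta_p(\ell)<1$.
The map $t\mapsto t/(1+t)$ is an increasing bijection from $\Q_{>0}$ to
$\Q\cap(0,1)$. Taking infima and using \eqref{monotone}, we get
$\mu_p(\ell)/(1+\mu_p(\ell))=\beta_p(\ell)$, which is the required formula.
\end{proof}

\section{Effective surjectivity of Gauss-Wahl maps}

It remains to bound $\beta_p(\ell)$ and to deduce the surjectivity criterion.

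\begin{proof}[Proof of Theorem \ref{A}(3)]
We use the notation of Section 4 with $I=I_0$. The lower bound is part of
Theorem \ref{limit}, so we prove the upper bound.

\emph{Characteristic zero.} Take positive integers $m,b$ with
$m/b^2>(g+p)/\varepsilon$, and any line bundle $M$ of class $m\ell$. Since
$\lambda_b$ is \'etale, $X_b$ is the blow-up of $A$ at finitely many reduced
points. It is smooth with $K_{X_b}=(g-1)E_b$, and $\OO_{X_b}(-(p+1)E_b)$ has
direct image $\lambda_b^*I_0^{p+1}$ and no higher direct images
\cite[Lemma 4.3.16]{Laz}. By \eqref{positivity} and Kodaira vanishing,
$$H^i(A,\lambda_b^*I_0^{p+1}\otimes M)
=H^i\big(X_b,K_{X_b}+\sigma_b^*M-(g+p)E_b\big)=0\qquad\text{for }i>0.$$
Hence $\beta_p(\ell)\leq m/b^2$, and the bound follows.

\emph{Positive characteristic.} Let $q$ be a power of the characteristic. Let
$(A',L')$ be the base change of $(A,L)$ by the automorphism $c\mapsto c^q$ of
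$k$; it has the same jets-separation thresholds as $(A,L)$. The relative
Frobenius $F:A\to A'$ is an isogeny with $F^*L'\simeq L^q$. So, for the ideal
$J=F^*I_{0'}^{p+1}$, the equivalence \eqref{invariance} gives
$\nu_\ell(J)=q\,\beta_p(\ell)$.

The ideal $J$ is trivial away from $0$, and $J=(x_1^q,\dots,x_g^q)^{p+1}$ in
local coordinates at $0$. A monomial $x_1^{a_1}\cdots x_g^{a_g}$ of degree
$(g+p)q$ satisfies $\sum\lfloor a_i/q\rfloor>\sum(a_i/q-1)=p$, so it lies in
$J$. Thus $I_0^{(g+p)q}\subseteq J$. The quotient has finite support, so
$J\tw{t\ell}$ is IT(0) whenever $I_0^{(g+p)q}\tw{t\ell}$ is. Therefore
$$\beta_p(\ell)=\frac{\nu_\ell(J)}{q}\leq
\frac{\nu_\ell\big(I_0^{(g+p)q}\big)}{q}.$$
By Theorem \ref{limit}, the right-hand side tends to $(g+p)/\varepsilon$ as
$q\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
If $\beta_p(\ell)<cd/(c+d)$, then $I_0^{p+1}\tw{\frac{cd}{c+d}\ell}$ is IT(0) by
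\eqref{monotone}. Lemma \ref{square} gives
$H^1\big(I_\Delta^{p+1}\otimes(M^d\boxtimes L^c)\big)=0$, and the cokernel of
$\gamma^p_{cL,dM}$ embeds in this group. The last assertion follows from Theorem
\ref{A}(3).
\end{proof}

\section{Further questions}

Only one statement above still has a hypothesis on the dimension, namely
subadditivity. In the proof of Theorem \ref{subadditive} it serves to kill the
cohomology of the kernels, and we do not know whether it can be dropped.

\begin{question}
Does $\nu_\ell(I^{m+n})\leq\nu_\ell(I^m)+\nu_\ell(I^n)$ hold for every ideal
sheaf $I$ on a polarized abelian variety and all $m,n\geq1$?
\end{question}

\end{document}
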